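# Multiplicativity of the current transform regulator by coning polynomial cubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lima-Filho proved that the current transform regulator on equidimensional higher Chow complexes commutes with exterior products up to natural homotopy. We give a short proof. The homotopy is the cubical regulator applied to a pull-back along a universal integer combination of polynomial maps, obtained by repeatedly taking cones. No shuffle identity for logarithmic forms is needed, and no cohomology of a complex of currents is computed.

## 1. Introduction

For a smooth quasi-projective complex variety $U$, dos Santos, Hardt and Lima-Filho [SHL] constructed a chain map
$$\operatorname{Reg}:\mathcal Z^p_{\rm eq}(U;*)\to\mathbb Z(p)^{2p-*}_{\mathcal D}(U)$$
from Suslin's complex of equidimensional cycles to the integral Deligne–Beilinson complex of currents. Let $\bar\times$ be the Eilenberg–Zilber product of cycles and $\boxtimes_t$ Beilinson's product. The definitions are recalled in §2. We prove the main theorem of [LF].

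**Theorem.** *Let $U,V$ be smooth quasi-projective complex varieties and let $t\in\mathbb C$. There are homomorphisms*
$$H_t:\mathcal Z^p_{\rm eq}(U;m)\otimes\mathcal Z^q_{\rm eq}(V;n)\to\mathbb Z(p+q)_{\mathcal D}^{2(p+q)-m-n-1}(U\times V),$$
*natural in $(U,V)$, such that*
$$\operatorname{Reg}(A\bar\times B)-\operatorname{Reg}A\boxtimes_t\operatorname{Reg}B=(DH_t+H_t\partial)(A\otimes B).$$

In particular, the regulator commutes with exterior products on higher Chow groups, with integer coefficients.

**Previous work.** The only proof of the Theorem that I know is Lima-Filho's [LF]. It has three main steps.

1. It extends the Eilenberg–Zilber maps to multicomplexes of currents on products of projective spaces, subject to a vanishing condition at infinity.
2. It proves a shuffle identity for logarithmic forms, using Brion's theorem on lattice points in cones.
3. It computes the cohomology of one of the multicomplexes, using a contraction of currents and a spectral sequence.

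The cubical regulator of Kerr, Lewis and Müller-Stach [KLM] is multiplicative by construction; see also Weißschuh [W]. Kerr, Lewis and Lopatto [KLL] obtain a simplicial regulator from it by a birational change of variables, and Lemma 2 below is their comparison in the present setting. That change of variables does not respect products.

**What is new.** We observe that this failure can be corrected before any current is introduced. Equidimensional cycles can be pulled back along *every* polynomial map of the base, and the polynomial cubes in an affine space form a contractible complex. So the method of acyclic models [EM1] applies directly. One induction (Lemma 3) replaces steps 1–3. It gives an explicit homotopy, and the shuffle identity becomes a corollary.

The one analytic input is the Stokes formula for the cubical regulator, which is known [KLM, W]. For completeness, the appendix proves it directly for equidimensional cycles. From [LF] we take only definitions and normalizations.

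## 2. Definitions

### Cycles

For a smooth variety $S$, let $\mathcal Z^p(U/S)$ be the group of codimension $p$ cycles on $U\times S$ whose nonempty fibres over $S$ have dimension $r=\dim U-p$. Every morphism $f:S'\to S$ of smooth varieties induces a pull-back $f^*:\mathcal Z^p(U/S)\to\mathcal Z^p(U/S')$, with $f^*Z$ supported in the preimage of $|Z|$. These pull-backs are functorial. They commute with exterior products, and with flat pull-back and proper push-forward in $U$ [SV, §3]. We extend $f\mapsto f^*$ linearly to integer combinations of morphisms.

Let $\Delta^n=\{z_0+\dots+z_n=1\}\subset\mathbb A^{n+1}$, and let $\delta$ be the alternating sum of the face maps $\Delta^{n-1}\to\Delta^n$. Then $\mathcal Z^p_{\rm eq}(U;n)=\mathcal Z^p(U/\Delta^n)$, with differential $\partial=\delta^*$. The product is
$$A\bar\times B=\psi_{m,n}^*(A\times B),$$
where $\psi_{m,n}$ is the signed sum of the affine shuffle maps $\Delta^{m+n}\to\Delta^m\times\Delta^n$. We need only $\psi_{0,0}=\mathrm{id}$ and the classical identity that makes $\bar\times$ a chain map [EM2, §5]:
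$$\psi_{m,n}\,\delta=(\delta\times1)\,\psi_{m-1,n}+(-1)^m(1\times\delta)\,\psi_{m,n-1}.\tag{1}$$

### The Deligne–Beilinson complex

Fix a normal crossings compactification $X$ of $U$. An element of $\mathbb Z(p)^k_{\mathcal D}(U)$ is a triple $(a,b,c)$ of currents of degrees $k,k,k-1$, where

- $a$ is locally integral on $U$, with coefficients in $(2\pi i)^p\mathbb Z$;
- $b$ is a normal current on $X$ with logarithmic poles along $X\setminus U$, and lies in $F^p$;
- $c$ is locally normal on $U$.

The differential is $D(a,b,c)=(da,\,db,\,b-a-dc)$. If $(a,b,c)$ has degree $k$, then
$$(a,b,c)\boxtimes_t(a',b',c')=\Big(a\times a',\ b\times b',\ c\times\big(ta'+(1-t)b'\big)+(-1)^k\big((1-t)a+tb\big)\times c'\Big).$$
Here $d$ and $\times$ extend the usual operations on forms. (Federer's product, used in [LF], differs by a Koszul sign, which is compensated there in the definition of $\boxtimes_t$.) We use the same formulas for arbitrary triples of currents. Each $\boxtimes_t$ satisfies the Leibniz rule, and $\boxtimes_1$ is associative.

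### Transforms

Let $Z\in\mathcal Z^p(U/S)$. For every semialgebraic set $\Sigma\subset S$, equidimensionality gives
$$\dim_{\mathbb R}\big(|Z|\cap(U\times\Sigma)\big)\le 2r+\dim_{\mathbb R}\Sigma.\tag{2}$$
So for a semialgebraic chain $\sigma$ in $S$, the intersection chain $Z_\sigma=Z\cap(U\times\sigma)$ is defined. By the intersection theory of such chains [Ha, §5], its formation commutes with boundaries, with products, and with restriction to a smooth subvariety of $S$ containing $\sigma$. It also commutes with smooth pull-back and proper push-forward in $U$.

If $\alpha$ is a form defined almost everywhere on $\sigma$, the transform of $[\sigma]\wedge\alpha$ is the current on $U$ given by
$$Z^\vee([\sigma]\wedge\alpha)(\varphi)=\int_{Z_\sigma}\alpha\wedge\varphi,$$
provided these integrals converge absolutely. By (2), removing a semialgebraic subset of smaller dimension from $\sigma$ does not change the transform.

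### The regulator

On $\Delta^n$ put $\varepsilon_j=z_0+\dots+z_j$ and
$$\theta_j=d\log\frac{z_1}{z_0}\wedge\dots\wedge d\log\frac{z_j}{z_0},\qquad
\Sigma_j=\{z:\ z_k\in[0,1]\cdot\varepsilon_k\ \text{ for all }k>j\}.$$
In the coordinates $z_1,\dots,z_n$, the set $\Sigma_j$ is the product of $\mathbb C^j$ with a real $(n-j)$-simplex. The regulator is
$$\operatorname{Reg}Z=(2\pi i)^pZ^\vee(T_n,\Omega_n,W_n),$$
where
$$T_n=(-1)^{\binom n2}[\Sigma_0],\qquad
\Omega_n=\frac{\theta_n}{(-2\pi i)^n},\qquad
W_n=\sum_{j=1}^n\frac{\pm1}{(2\pi i)^j}\,[\Sigma_j]\wedge\log\Big(1-\frac{\varepsilon_j}{z_j}\Big)\theta_{j-1}.$$
The logarithm is the principal branch, and the simplex $\Sigma_0$ has its standard orientation. We have absorbed into the triple the factor $(-1)^{\binom n2}$ that [LF] places in front of it. The signs in $W_n$ are such that
$$dW_n=\Omega_n-T_n\quad\text{away from the faces }z_j=0\tag{3}$$
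[SHL, §3]. We shall see that this determines them.

The middle component of $\operatorname{Reg}Z$ is defined on $X$ by the same integral. This integral converges absolutely, since $\theta_n$ has logarithmic poles on a resolution of the closure of $Z$. So the middle component is the extension by zero of its restriction to $U$, and the same holds for a product of two such components. *Identities between these currents can therefore be checked on the open variety.*

## 3. The cubical regulator

On $\mathbb A^1$, with coordinate $x$, put $u=1-1/x$ and
$$I=[0,1],\qquad \omega=\frac{d\log u}{2\pi i},\qquad \ell=\frac{\log u}{2\pi i}.$$
The branch cut of $\ell$ is $I$. As currents,
$$dI=d\omega=[1]-[0],\qquad d\ell=\omega-I.\tag{4}$$
Let $\Phi_n$ be the $n$-th power of $(I,\omega,\ell)$ under $\boxtimes_1$:
$$\Phi_n=\Big(I^{\times n},\ \omega^{\times n},\ \sum_{j=1}^n w_j\Big),\qquad w_j=(-1)^{j-1}\,\omega^{\times(j-1)}\times\ell\times I^{\times(n-j)}.$$
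For $Z\in\mathcal Z^p(U/\mathbb A^n)$ define
$$R(Z)=(2\pi i)^pZ^\vee(\Phi_n),\qquad \partial Z=\sum_{j=1}^n(-1)^{j-1}\big(Z|_{x_j=1}-Z|_{x_j=0}\big).$$
Up to signs and the order of the coordinates, $R$ is the regulator of [KLM]. We regard $R(Z)$ simply as a triple of currents on $U$.

**Proposition 1.**

*(a) The integrals defining $R(Z)$ converge absolutely, and $DR(Z)=R(\partial Z)$. In particular, the components of $R(Z)$ are locally normal.*

*(b) $R(Z)=0$ if $Z$ is pulled back along a projection that forgets a coordinate $x_j$.*

*(c) $R(A\times B)=R(A)\boxtimes_1R(B)$.*

*Proof.* Part (a) is the Stokes formula [KLM, (5.5)]; see also [W, §3]. It is proved in the appendix.

In (b), the integrand contains no $dx_j$ when the $j$-th factor is $I$, and no $d\bar x_j$ when it is $\omega$ or $\ell$. So each integral is zero.

Part (c) follows from Fubini's theorem and $\Phi_{m+n}=\Phi_m\boxtimes_1\Phi_n$. ∎

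## 4. Polynomial cubes

Let $S$ be a simplex or a product of two simplices. A *$k$-cube* in $S$ is a polynomial map $f:\mathbb A^k\to S$ with integer coefficients. It is *degenerate* if it is independent of some coordinate. Let $Q_k(S)$ be the free abelian group on the $k$-cubes, modulo the degenerate ones. This is a complex, with
$$\partial f=\sum_j(-1)^{j-1}\big(f|_{x_j=1}-f|_{x_j=0}\big).$$
For $Z\in\mathcal Z^p(U/S)$, Proposition 1(a,b) shows that $f\mapsto R(f^*Z)$ is well defined on $Q_*(S)$ and satisfies
$$DR(f^*Z)=R\big((\partial f)^*Z\big).\tag{5}$$

For a vertex $v$ of $S$, the *cone* on a $k$-cube $f$ is the $(k+1)$-cube
$$C_vf=(1-x_{k+1})\,f(x_1,\dots,x_k)+x_{k+1}\,v.$$
Cones on degenerate cubes are degenerate. The face $x_{k+1}=0$ of $C_vf$ is $f$. The face $x_{k+1}=1$ is constant, hence degenerate if $k\geq1$. Therefore
$$\partial C_vf=C_v\partial f+(-1)^{k+1}f\qquad(f\in Q_k(S),\ k\ge1),\tag{6}$$
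while $\partial C_vf=v-f$ for a $0$-cube $f$.

Let $v_0,\dots,v_n$ be the vertices of $\Delta^n$, and put
$$\kappa_n=C_{v_n}\cdots C_{v_1}v_0\in Q_n(\Delta^n).$$
This is the usual collapse of a cube onto a simplex. By (6) and induction, $\partial\kappa_n$ is the alternating sum of the iterated cones with one vertex omitted. That is,
$$\partial\kappa_n=\delta\,\kappa_{n-1}.\tag{7}$$

**Lemma 2** (cf. [KLL, §§2–3]). *For $Z\in\mathcal Z^p_{\rm eq}(U;n)$ we have $\operatorname{Reg}Z=R(\kappa_n^*Z)$ on $U$.*

*Proof.* With $x_0=1$, the map $\kappa_n$ is given by
$$z_j=x_j\varepsilon_j,\qquad \varepsilon_j=\prod_{k>j}(1-x_k).$$
It is an isomorphism from $(\mathbb C\setminus\{0,1\})^n$ onto the open set where all $z_j$ and $\varepsilon_j$ are nonzero. The complements of these open sets meet the chains involved in smaller dimension. By (2), it suffices to show that this isomorphism identifies $(T_n,\Omega_n,W_n)$ with $\Phi_n$.

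Put $u_j=1-1/x_j$. Then $1-\varepsilon_j/z_j=u_j$, and $\Sigma_j$ becomes $\{x_k\in[0,1]\text{ for all }k>j\}$. Also $z_j/z_0$ equals $-u_j^{-1}$ times a function of $x_1,\dots,x_{j-1}$. Hence
$$\theta_j=(-1)^j\,d\log u_1\wedge\dots\wedge d\log u_j .$$
The Jacobian matrix $(\partial z_j/\partial x_k)_{j,k\ge1}$ is triangular, with positive diagonal on $(0,1)^n$. It follows that
$$T_n=(-1)^{\binom n2}\big[[0,1]^n\big]=I^{\times n},\qquad \Omega_n=\omega^{\times n},\qquad W_n=\sum_j s_jw_j\quad\text{with }s_j=\pm1.$$
On our open set $dw_j=\eta_j-\eta_{j-1}$, where $\eta_j=\omega^{\times j}\times I^{\times(n-j)}$. The $\eta_j$ are linearly independent, because their supports have different dimensions. Since (3) says $dW_n=\eta_n-\eta_0$, every $s_j$ equals $1$. ∎

The two sides of the Theorem thus correspond to the two chains $\psi_{m,n}\kappa_{m+n}$ and $\kappa_m\times\kappa_n$. Put
$$e_{m,n}=\psi_{m,n}\,\kappa_{m+n}-\kappa_m\times\kappa_n\in Q_{m+n}(\Delta^m\times\Delta^n).$$
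For any family $g=(g_{m,n})$ of chains in the spaces $\Delta^m\times\Delta^n$, write
$$(\delta g)_{m,n}=(\delta\times1)\,g_{m-1,n}+(-1)^m(1\times\delta)\,g_{m,n-1},$$
omitting terms with a negative index. Then $\delta\delta=0$ and $\delta\partial=\partial\delta$.

**Lemma 3.** *There are chains $h_{m,n}\in Q_{m+n+1}(\Delta^m\times\Delta^n)$ with $\partial h+\delta h=e$.*

*Proof.* The family $\psi_{m,n}\kappa_{m+n}$ satisfies $\partial g=\delta g$, by (7) and (1). So does the family $\kappa_m\times\kappa_n$, by (7) and the Leibniz rule. Hence $\partial e=\delta e$.

Since $e_{0,0}=0$, we take $h_{0,0}=0$. Let $m+n\ge1$, and suppose $h$ has been constructed in smaller total degree. In bidegree $(m,n)$ the induction hypothesis gives
$$\partial(e-\delta h)=\delta(e-\partial h)=\delta\delta h=0.$$
By (6), the chain
$$h_{m,n}=(-1)^{m+n+1}\,C_{(v_0,v_0)}\,(e-\delta h)_{m,n}$$
has boundary $(e-\delta h)_{m,n}$. ∎

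## 5. Proof of the Theorem

**The case $t=1$.** For $A\in\mathcal Z^p_{\rm eq}(U;m)$ and $B\in\mathcal Z^q_{\rm eq}(V;n)$, put $Z=A\times B$ and define
$$H_1(A\otimes B)=R\big(h_{m,n}^*Z\big).$$
Recall that $\partial(A\otimes B)=\partial A\otimes B+(-1)^mA\otimes\partial B$. On $U\times V$ we obtain
$$\begin{aligned}
(DH_1+H_1\partial)(A\otimes B)&=R\big((\partial h+\delta h)_{m,n}^*Z\big)&&\text{by (5)}\\
&=R\big(\kappa_{m+n}^*(A\bar\times B)\big)-R(\kappa_m^*A\times\kappa_n^*B)&&\text{by Lemma 3}\\
&=\operatorname{Reg}(A\bar\times B)-\operatorname{Reg}A\boxtimes_1\operatorname{Reg}B&&\text{by Lemma 2 and Proposition 1(c).}
\end{aligned}$$

**$H_1$ takes values in the Deligne–Beilinson complex.** Its third component is locally normal by Proposition 1(a). We show that the other two vanish. Put $N=m+n$, let $r$ be the fibre dimension of $Z$, and let $f$ be any $(N+1)$-cube in $\Delta^m\times\Delta^n$.

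The first component of $R(f^*Z)$ integrates a test form of degree $2r+N+1$ over the part of $f^*Z$ above $[0,1]^{N+1}$. Since $f$ has real coefficients, the projection of this part to $U\times V$ factors through the part of $|Z|$ above the real points of $\Delta^m\times\Delta^n$. By (2), that set has dimension at most $2r+N$. So the integrand is zero.

The second component integrates $\omega^{\times(N+1)}\wedge\varphi$ over $f^*Z$, which has complex dimension $r+N+1$. Only the part of $\varphi$ of antiholomorphic degree $r+N+1$ contributes. This part pulls back to zero, because the projection factors through $|Z|$, which has complex dimension $r+N$.

Thus $H_1$ has the form $(0,0,*)$. By the last paragraph of §2, the homotopy identity holds in $\mathbb Z(p+q)_{\mathcal D}^*(U\times V)$.

**General $t$.** We use the standard homotopy between Beilinson's products [EV, §3]. For $\xi=(a,b,c)$ of degree $k$ and $\xi'=(a',b',c')$, put
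$$G(\xi\otimes\xi')=\big(0,\,0,\,(-1)^kc\times c'\big).$$
Expanding the definitions gives
$$(DG+GD)(\xi\otimes\xi')=\big(0,\ 0,\ c\times(b'-a')-(-1)^k(b-a)\times c'\big).$$
So $\boxtimes_t-\boxtimes_1=(1-t)(DG+GD)$. Since $\operatorname{Reg}$ is a chain map, the required homotopy is
$$H_t=H_1-(1-t)\,G\circ(\operatorname{Reg}\otimes\operatorname{Reg}).$$

**Naturality.** The chains $\kappa_n$ and $h_{m,n}$ and the triples $\Phi_n$ do not depend on $U,V,A,B$. The map $H_t$ is built from them by exterior products, pull-backs in the base, and transforms. These operations commute with the maps for which cycles and currents are functorial, namely smooth pull-backs and proper push-forwards (the latter with the usual Tate twist). Hence so does $H_t$. It is also independent of the compactifications. ∎

**Corollary (the shuffle identity of [LF]).** *On $\Delta^m\times\Delta^n$ we have $(\psi_{m,n})_*\theta_{m+n}=\theta_m\times\theta_n$.*

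*Proof.* Take $U=\Delta^m$ and $V=\Delta^n$, and let $A$ and $B$ be the diagonals. Compare middle components in the Theorem, using that the middle component of $H_t$ is zero. ∎

## Appendix. Proof of Proposition 1(a)

Related convergence and Stokes theorems for logarithmic forms on semialgebraic chains are proved in [HKT].

Let $Z\in\mathcal Z^p(U/\mathbb A^n)$, and let $P=P_1\times\dots\times P_n$ with each $P_j\in\{\ell,\omega,I,[0],[1]\}$. We show that $Z^\vee(P)$ converges absolutely and that
$$dZ^\vee(P)=Z^\vee(dP),\tag{8}$$
where $dP$ is expanded by (4) and the Leibniz rule. This suffices. Indeed, if $\iota_{j,c}$ is the inclusion of the face $x_j=c$, then (4) and the Leibniz rule for $\boxtimes_1$ give
$$D\Phi_n=\sum_j(-1)^{j-1}(\iota_{j,1}-\iota_{j,0})_*\Phi_{n-1}.$$

### Convergence

Let $L$ be the set of indices with $P_j=\ell$, and $M$ the set with $P_j=\omega$. After splitting into real and imaginary parts, we must integrate forms
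$$\beta=\prod_{j\in L}f_j\cdot\bigwedge_{j\in M}df_j\wedge\varphi,\qquad f_j\in\{\log|u_j|,\ \arg u_j\},$$
over $Z_\sigma$. Here $df_j$ is the pointwise differential, and $\sigma$ is a product of copies of $\mathbb C$ (for $j\in L\cup M$), intervals and points. The degree of $\beta$ is $\nu=2r+\dim\sigma$.

Replace the intervals by copies of $\mathbb R$, and let $\Gamma$ be the part of $|Z|$ above the resulting set. It is real algebraic. For $J\subset L\cup M$, let $\Gamma_J\subset\Gamma$ be the set where $x_j\in\{0,1\}$ for all $j\in J$. By (2),
$$\dim\Gamma_J\le\nu-2|J|.\tag{9}$$

Take the real Zariski closure of $\Gamma$ in $U\times(\mathbb P^1)^n$, and resolve its $\nu$-dimensional components [Hi]. For $j\in L\cup M$, write $u_j=(a_j+ib_j)/c_j$ with real regular functions, and also make the ideals $(a_j,b_j)$ and $(c_j)$ simultaneously locally monomial. On the resolution there are then local coordinates $y_1,\dots,y_\nu$ in which
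$$u_j=y_1^{m_{j1}}\cdots y_\nu^{m_{j\nu}}\,\rho_j,$$
with $m_{jk}\in\mathbb Z$ and $\rho_j$ a nowhere zero complex-valued analytic function. The domain of integration is relatively compact and its multiplicities are bounded. So it suffices to prove that $\beta$ is integrable near each point $y=0$ of its closure.

We have $d\log u_j=\sum_km_{jk}\,dy_k/y_k+d\rho_j/\rho_j$. Hence
$$\bigwedge_{j\in M}df_j\wedge\varphi=g(y)\,\frac{dy_1\wedge\dots\wedge dy_\nu}{y_1\cdots y_\nu}$$
with $g$ smooth. Let $L_0$ be the set of $j\in L$ such that $u_j\equiv1$ on some coordinate hyperplane. For these $j$, all $m_{jk}$ vanish and $f_j$ is analytic near $0$. The other $f_j$ grow at most logarithmically. It is therefore enough to show that the smooth function $g\prod_{j\in L_0}f_j$ vanishes on each hyperplane $E=\{y_k=0\}$.

This is clear if $u_j|_E\equiv1$ for some $j\in L$, so assume otherwise. Put $J=\{j\in M:m_{jk}\ne0\}$. If $J$ is empty, there is no pole along $E$, so $g|_E=0$. If $J$ is nonempty, the residue at a general point of $E$ has as a wedge factor the pull-back to $E$ of
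$$\gamma=\bigwedge_{j\in M\setminus J}df_j\wedge\varphi,\qquad\deg\gamma=\nu-|J|.$$
This pull-back is zero in each of the two possible cases.

- If $u_j|_E\equiv1$ for some $j\in M$, then $j\notin J$, and $df_j$ pulls back to zero on $E$.
- Otherwise a dense open subset of $E$ maps into $\Gamma_J$, because $x_j=\infty$ exactly when $u_j=1$. By (9), $\dim\Gamma_J<\deg\gamma$.

Hence $g|_E=0$, and convergence follows.

### The Stokes formula

We write $\ell$ and $d\ell$ as integrals of compact semialgebraic chains. Let $f$ be $\log|u|$ or $\arg u$ on $\mathbb C$. Put
$$K_s=\mathbf 1_{\{f>s\}}\quad(s>0),\qquad K_s=-\mathbf 1_{\{f<s\}}\quad(s<0).$$
Then $f=\int K_s\,ds$ and $|f|=\int|K_s|\,ds$. Each nonzero $K_s$ is, up to sign, a bounded disc or circular segment. The current $dK_s$ is the level curve $\{f=s\}$, co-oriented by $df$, together with the chord $-I$ when $f=\arg u$ and $|s|<\pi$. Thus
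$$\ell=\int K_a\,d\mu(a),\qquad \omega-I=\int dK_a\,d\mu(a).$$
Here $a$ runs over two copies of $\mathbb R$. The measure $\mu$ is $ds/(2\pi i)$ on the copy for $\log|u|$, and $ds/(2\pi)$ on the copy for $\arg u$.

By multilinearity we may take each $P_j$ in $\{\ell,\ \omega-I,\ I,\ [0],\ [1]\}$. Replace each factor $\ell$ by $K_{a_j}$ and each factor $\omega-I$ by $dK_{a_j}$. This gives a compact semialgebraic chain $P(a)$, and
$$Z^\vee(P)(\varphi)=\int Z^\vee\big(P(a)\big)(\varphi)\ \prod_jd\mu(a_j).\tag{10}$$
To see this, expand both sides. Each term is Fubini's theorem together with the coarea formula for the map $(f_j)_{j\in M}$ on the top-dimensional strata of $Z_\sigma$. These apply because $\beta$ is absolutely integrable. By Sard's theorem and (2), for almost every value of this map, the slice of $Z_\sigma$ is the intersection chain of $Z$ above the corresponding slice of $\sigma$.

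Since $P(a)$ is compact, $Z_{P(a)}$ is proper over $U$. Stokes' theorem for semialgebraic chains therefore gives
$$dZ^\vee\big(P(a)\big)=Z^\vee\big(dP(a)\big).$$
Integrate this over $a$, applying (10) to $P$ and to each term of $dP$. The result is (8). ∎
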